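\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\CC}{\mathbb{C}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\ff}{\mathfrak{f}}\newcommand{\uu}{\mathfrak{u}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\bi}{\mathbf{i}}\newcommand{\bx}{\mathbf{x}}\newcommand{\bm}{\mathbf{m}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Min}{Min}\DeclareMathOperator{\val}{val}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
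\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Quantum affine algebras with generic central charge]{Irreducible representations of quantum affine algebras at roots of unity with generic central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible smooth representations of an untwisted quantum affine algebra at a root of unity, for the specialization with large center, when the central charge is not a root of unity. Their central characters define formal $q$-difference equations with structure group $G$, and equations of all slopes occur. We prove that each central character carries finitely many such representations. After a quantum coadjoint transformation, they are exactly the modules induced from the irreducible smooth representations of a parahoric subalgebra, which are finite dimensional. We count them for a generic equation of any given slopes. For semistable $G$-bundles on an elliptic curve the classification reduces to a quantum group of finite type, and we obtain the graded dimensions.
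\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a simple Lie algebra of rank $n$, $G$ the corresponding simply connected group, and $\e$ a root of unity of odd order $\ell$. The quantum group $U_\e(\g)$ is finite over its center. A central character carries finitely many irreducible representations, and they are governed by a conjugacy class in $G$ \cite{dck,dckp}. Parabolic induction reduces their study to a Levi subalgebra \cite{dck2}.

The quantum affine algebra $U_\e(\hat\g)$ is not finite over its center. Beck and Kac \cite{bk} determined the central characters of its finite dimensional representations, for which the central charge is trivial. For generic central charge, De Concini, Hernandez and Reshetikhin \cite{dhr} related the symplectic leaves of the center to $q$-difference equations and to $G$-bundles on an elliptic curve. Their aim was representation theory, which they deferred to later work. They announced that central characters should determine irreducible representations up to a finite ambiguity, and they expected the generic ones to share one graded dimension. We know of no proof of these statements. For generic $q$, some irreducible induced modules are constructed in \cite{ft}; see \cite{alz} for Whittaker modules over $\widehat{\mathfrak{sl}}_2$.

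Some condition on the modules is needed. Already for the quantum Heisenberg algebra, a central quotient is a finite extension of a Weyl algebra and has infinitely many irreducible representations. We use a quantum version of the condition that a loop be polynomial: a module is \emph{smooth} if each vector is killed by the ideal of some quantum Schubert variety (Definition \ref{smooth}). Highest weight modules are smooth, but most smooth modules have no highest weight vector.

Suppose that the central charge is not a root of unity. We prove the following.

\begin{itemize}
\item The central character of an irreducible smooth representation defines a formal $q$-difference equation. Every class of equations occurs, and each central character carries finitely many irreducible smooth representations (Theorem \ref{main}).

\item After a quantum coadjoint transformation, induction from a parahoric subalgebra is a bijection on irreducible smooth representations. The inducing modules are finite dimensional, and the classification depends only on the class of the equation (Theorem \ref{main}).

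\item The slopes of the equation are recorded by an element $w$ of the affine Weyl group. For a generic equation with these slopes, the number of representations is the number of fixed points of $w$ on a lattice modulo $\ell$ (Theorem \ref{generic}).

\item For semistable bundles the inducing modules are those of a quantum group of finite type. Outside explicit hypersurfaces, all irreducible smooth representations have the graded dimension
$$\ell^{(\dim\g-n)/2}\prod_{k\ge1}\Big(\frac{1-s^{\ell k}}{1-s^k}\Big)^{\dim\g}$$
(Theorem \ref{graded}).
\end{itemize}

The main difficulty is the irreducibility of induced modules. For highest weight modules one has the eigenvalues of the Casimir operator, as in \cite{kk}. For nonzero slopes there are no such eigenvalues. We use instead a version of the quantum Knizhnik--Zamolodchikov operator of \cite{fr}, prove a Bruhat decomposition for a power of it, and compare leading terms. The choice of a parahoric subalgebra through a point of the building is inspired by the theory of minimal $K$-types \cite{mp,bs}.

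Section \ref{rem} collects the facts we use. In Section \ref{nf} we give a normal form for conjugacy classes in the loop group. In Section \ref{sm} we introduce smooth representations, state the main theorem and treat the Borel subalgebra. Section \ref{qca} deals with the quantum coadjoint action. The key result, on singular vectors, is proved in Section \ref{sing}. The classification and its consequences are obtained in Section \ref{cl}, and Section \ref{conc} discusses what remains open.

\section{Some reminders}\label{rem}

\subsection{Roots and loop groups}
Let $\hat\g$ be the untwisted affine algebra of $\g$. It has simple roots $\alpha_i$ for $i\in I=\{0,\dots,n\}$, Chevalley generators $e_i,f_i$, null root $\delta$, root lattice $Q$ and Weyl group $W$. Short roots have square length $2$. Define $d$ by $(d,\alpha_i)=\delta_{i,0}$ and $(d,d)=0$, and put
$$Y=Q+\ZZ\tfrac{\delta}{2}+2\ZZ d,\qquad X=\{\mu\in Y\mid \langle\mu,\alpha_i^\vee\rangle\in\ZZ\text{ for all }i\}.$$
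Throughout, \emph{$\ell>1$ is odd, prime to $n+1$ in type $A_n$, and prime to $3$ in types $E_6$ and $G_2$.} Then $Y/\ell Y=X/\ell X$, and the form is nondegenerate on this group.

Let $\cG$ be the complete Kac--Moody group with torus $\cH=\Hom(X,\CC^*)$ \cite{ku}. Modulo centers it is $G((z))\rtimes\CC^*$, and $\delta$ is the projection to $\CC^*$. Let $\cB=\cH\cN$ be the Iwahori subgroup, $\cN^-\subset G[z^{-1}]$ the opposite unipotent group, and $\Omega=\cN^-\cH\cN$ the big cell. Let $G_i$ be the rank one subgroup attached to $i$. For $J\subsetneq I$, let $\cN_J$ be the pro-unipotent radical of the parahoric subgroup of type $J$, and $N_J$ the number of positive roots supported on $J$.

\subsection{The two specializations}
The algebra $U_q$ has generators $E_i,F_i,K_\mu$ ($\mu\in Y$), antipode $\sigma$, and coproduct
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,$$
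where $K_i=K_{\alpha_i}$. The central charge is $\Gamma=K_{\delta/2}$. We write $\e_i=\e^{(\alpha_i,\alpha_i)/2}$.

Integral forms are taken over the local ring of $\CC[q]$ at $\e$. Let $U=U^-U^0U^+$ be the specialization of the form generated by the $E_i,F_i,K_\mu$. Put $A=U^0U^+$ and $B=U^-U^0$. For $J\subsetneq I$, let $U_J$ be generated by $U^0$ and the $E_j,F_j$ with $j\in J$; it is a quantum group of finite type. The parahoric subalgebra $P_J$ is generated by $U_J$ and $A$.

Let $U^{res}$ be the specialization with divided powers, and $\ff=U^{res,-}$. Let $\cO$ be the category of integrable $X$-graded $U^{res}$-modules with weights in finitely many sets $\lambda-Q_+$. We use three known facts.

\begin{enumerate}
\item[(R1)] The Drinfeld pairing identifies $U^\pm$ with the graded dual of $U^{res,\mp}$. This follows from the dual PBW bases of \cite{ga1} and \cite[\S2]{ga2}, and uses our assumption on $\ell$.
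\item[(R2)] Lusztig's Frobenius map $\Fr$ sends $F_i^{(a)}$ to $f_i^{a/\ell}/(a/\ell)!$ if $\ell\mid a$ and to $0$ otherwise, and likewise for $E_i^{(a)}$. On $\ff$ it has an algebra section $\Fr'$ with $\Fr'(f_i)=F_i^{(\ell)}$ \cite[Ch.~35]{lu}.
\item[(R3)] Let $T_i=T''_{i,1}$ be Lusztig's braid operator. By its triple exponential formula \cite{sa}, on $V\in\cO$ we have
$$\sum_{a\ge0}(-1)^a\e_i^{-a(a-1)/2}F_i^{(a)}=g\,T_i\,\kappa\,g'.$$
Here $\kappa$ acts on each weight space by a power of $\e$, and $g,g'$ have the form $1+\sum_{a>0}E_i^{(a)}c_a$, where the $c_a$ are functions of the weight.
\end{enumerate}

\subsection{Braidings and central characters}
Let $\cR$ be the quasi-$R$-matrix \cite[Ch.~4]{lu}. By (R1) its components specialize both to $\ff\otimes U^+$ and to $U^-\otimes U^{res,+}$. For $V\in\cO$ and $v\in V_\mu$, put
$$c_{V,M}(v\otimes m)=\cR(K_{-\mu}m\otimes v),\qquad c_{M,V}(m\otimes v)=\cR(v\otimes K_{-\mu}m).$$
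The first map is a $B$-linear isomorphism for every $B$-module $M$. The second is $U$-linear for a $U$-module $M$ whenever its sums are finite.

Let $Z^+\subset U^+$ be spanned by the coefficients of $(\Fr\otimes1)\cR$, and $Z^-\subset U^-$ by those of $(1\otimes\Fr)\cR$. They are central, by the intertwining property of $\cR$ and because $\Fr$ kills $E_i$ and $F_i$. With the $K_\mu^\ell$ they generate a central Hopf subalgebra $Z$, the $\ell$-center studied in \cite{bk,dhr}. Since $U$ has countable dimension, $Z$ acts by a character $\chi$ on each irreducible module. We write $U_\chi=U/U\ker\chi$, and $R_\chi$ for the image in $U_\chi$ of a subalgebra $R$.

A character $\chi$ gives group-like elements $n_-=(\Fr\otimes\chi)\cR\in G[[z^{-1}]]$ and $n_+=(\chi\otimes\Fr)\cR\in\cN$. It also gives $k\in\cH$, defined by $k(\mu)=\chi(K_\mu^\ell)^{-1}$. We call $\chi$ \emph{polynomial} if $n_-\in\cN^-$. In that case we set
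$$x(\chi)=n_-\,k\,n_+\,k\in\Omega .$$
This is the double braiding $c_{M,V}c_{V,M}$ when $V$ is a Frobenius pullback and $Z$ acts on $M$ by $\chi$. Every element of $\Omega$ is of this form, and
$$\Theta:=\delta(x(\chi))=\chi(\Gamma^\ell)^{-4}.$$
\emph{From now on $\Theta$ is not a root of unity.} We fix a group homomorphism $\val:\CC^*\to\RR$ with $\val(\Theta)=1$. The sign $\doteq$ denotes equality up to a root of unity.

\section{A normal form in the loop group}\label{nf}

In this section we attach a point of the fundamental alcove to a conjugacy class.

The apartment is $\{p\in\Hom(Q,\RR)\mid p(\delta)=1\}$, and $C$ is the open alcove on which all $p(\alpha_i)$ are positive. For $w\in W$, let $m$ be the order of its linear part. Then $w^m$ is the translation by $m\nu$ for a rational vector $\nu$. Put $\Min(w)=\{p\mid wp=p+\nu\}$. An element $\gamma\in Q$ is fixed by $w^m$ exactly when $\nu(\gamma)=0$, and we then write
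$$\gamma^\natural=\gamma+w\gamma+\dots+w^{m-1}\gamma .$$
Let $\dot w$ be the standard lift of $w$ to $\cG$.

\begin{defi}
An element of $\cN\dot wt\cN$, with $t\in\cH$, is \emph{normal with base point $y$} if
\begin{enumerate}
\item[(N1)] $\Min(w)$ meets $C$;
\item[(N2)] $y\in\Min(w)\cap\overline C$, and $\val t(\gamma^\natural)=m\,y(\gamma)$ whenever $\nu(\gamma)=0$;
\item[(N3)] every root $\beta$ with $y(\beta)=0$ satisfies $\nu(\beta)=0$.
\end{enumerate}
We then put $J=\{i\mid y(\alpha_i)=0\}\subsetneq I$.
\end{defi}

These conditions are stable under conjugation by $\cB$. Condition (N1) implies $l(w^k)=k\,l(w)$, so $w$ is straight in the sense of \cite{hn}. The first step below is close to the reduction arguments of that paper.

\begin{prop}\label{normal}
Every $x\in\cG$ with $\delta(x)=\Theta$ is conjugate to a normal element.
\end{prop}

\begin{proof}
\emph{Step 1: condition (N1).} On the Bruhat--Tits building, $x$ has a fixed point or an axis \cite[II.6.6, II.6.8]{bh}. Let $p$ be a fixed point, or a point of an axis near which the axis stays in one facet. After conjugation $p\in\overline C$. Let $x\in\cB\dot w\cB$ and put $\nu=wp-p$.

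Since $\cB$ fixes $\overline C$ pointwise, the points $p+\eta\nu$ lie on the axis for small $\eta>0$, and $w$ moves each of them by the distance $|\nu|$. Hence the linear part of $w$ fixes $\nu$. Every wall through $p$ contains the $w$-stable set $p+\RR\nu$, so $w$ permutes these walls.

Let $J'$ be the type of $p$, and $\mathcal L$ the corresponding Levi subgroup. Write $w=uw_1$, where $u\in W_{J'}$ and $w_1$ permutes the simple roots of $J'$. Then $x$ is conjugate to an element of $\cN_{J'}g\dot w_1$ with $g\in\mathcal L$. The automorphism $\Ad(g\dot w_1)$ stabilizes a Borel subgroup of $\mathcal L$ \cite[7.2]{st}. So a further conjugation by $\mathcal L$ gives $x\in\cB\dot w_1$. If $\rho'$ is the sum of the positive coroots of $J'$, then $p+\eta\rho'\in C\cap\Min(w_1)$ for small $\eta>0$.

We may thus assume that $x=u\dot wt$ with $u\in\cN$, and that there is a point $p_0\in C\cap\Min(w)$.

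\emph{Step 2: the point $y$.} Define $y(\gamma)=\val t(\gamma^\natural)/m$ on $\ker\nu$, and extend $y$ linearly to $Q$. Then $y(\delta)=1$. As $wy-y$ vanishes on $\ker\nu$, it is a multiple of $\nu$, and applying $w^m$ shows that it equals $\nu$. Adding to $y$ a general multiple of $\nu$ gives (N3).

\emph{Step 3: simplifying $u$.} Let $\cN_y$ be the finite dimensional subgroup of $\cN$ whose roots vanish at $y$. We conjugate by $\cN$ so that $u\in\cN_y$. Filter $\cN$ by the degree $p_0(\beta)$ of roots, and suppose that $u\in\cN_y$ modulo terms of degree $\ge r$. The operator $a=\Ad(\dot wt)$ changes the degree of $\beta$ by $-\nu(\beta)$. Split the error in degree $r$ according to the sign of $\nu(\beta)$, and let $\xi$ be one of the three parts. We conjugate as follows.
\begin{itemize}
\item If $\nu<0$, conjugation by $\exp(-\xi)$ removes $\xi$.
\item If $\nu>0$, conjugation by $\exp(a^{-1}\xi)$ removes $\xi$.
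\item If $\nu(\beta)=0$, then $a^m$ acts on the root space of $\beta$ by $\pm t(\beta^\natural)$. So $1-a$ is invertible on the sum of those root spaces with $y(\beta)\ne0$. Conjugation by a suitable element of degree $r$ removes this part of $\xi$.
\end{itemize}
These corrections create only terms of higher degree, so the process converges.

Finally, for small $\eta>0$ the point $y+\eta(p_0-y)\in\Min(w)$ lies in an open alcove $vC$ whose closure contains $y$. The roots of $\cN_y$ are positive on this alcove. Hence $\dot v^{-1}x\dot v$ is normal.
\end{proof}

Once (N1) holds, the proof changes the pair $(w,t)$ only by $W$-conjugation and signs.

\begin{rem}\upshape
An element $x$ is a formal $\Theta$-difference equation, and $\nu$ is its vector of slopes. Let $|\Theta|\ne1$. The equations with $w=1$ correspond to the semistable $G$-bundles on $\CC^*/\Theta^\ZZ$ \cite{bg}. Nonzero slopes correspond to unstable bundles; see \cite{pr} for vector bundles. We use this dictionary only for terminology.
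\end{rem}

\section{Smooth representations}\label{sm}

We now define our representations, state the main theorem, and describe the irreducible smooth modules over the Borel subalgebra.

\subsection{Definition and main result}
For a word $\bi=(i_1,\dots,i_r)$ in $I$, let $\ff_\bi$ be the span of the monomials $F_{i_1}^{(a_1)}\cdots F_{i_r}^{(a_r)}$. Its orthogonal $I_\bi$ is a graded two-sided ideal of $U^+$. Its classical analogue defines a Schubert variety in the big cell of the affine flag variety.

\begin{defi}\label{smooth}
A module over $U$, $P_J$ or $A$ is \emph{smooth} if every vector is killed by some $I_\bi$. We denote by $\Irr(\chi)$ the set of isomorphism classes of irreducible smooth $U_\chi$-modules.
\end{defi}

A vector killed by all elements of $U^+$ of large degree satisfies this condition. Smoothness passes to tensor products, by concatenating words, and to duals of finite dimensional modules, by reversing them. If $\bi$ begins and ends with $i$, then $\ff_\bi$ is stable under left and right multiplication by the $F_i^{(a)}$, and so $I_\bi F_i\subset UI_\bi$. Hence induction preserves smoothness. For $M$ smooth, $c_{M,V}$ is well defined, because $\ff_\bi v$ is finite dimensional for $v\in V$.

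Let $c_w$ be the number of fixed points of $w$ on $Y/\ell Y$.

\begin{thm}\label{main}
Let $\chi$ be a character of $Z$ such that $\chi(\Gamma^\ell)$ is not a root of unity. Then $\Irr(\chi)$ is nonempty if and only if $\chi$ is polynomial. In that case, let $w$ and $J$ be attached to a normal conjugate of $x(\chi)$.
\begin{enumerate}
\item There are a polynomial character $\chi'$, with $x(\chi')$ conjugate to $x(\chi)$, and an isomorphism $U_\chi\simeq U_{\chi'}$ preserving smoothness, such that
$$L\longmapsto U_{\chi'}\otimes_{P_{J,\chi'}}L$$
is a bijection from the classes of irreducible smooth $P_{J,\chi'}$-modules onto $\Irr(\chi')$.
\item These modules $L$ are finite dimensional, and $|\Irr(\chi)|\le\ell^{N_J}c_w$.
\item If $x(\chi_1)$ and $x(\chi_2)$ are conjugate modulo the center of $\cG$, one can choose $\chi_1'$ and $\chi_2'$ so that $P_{J,\chi_1'}=P_{J,\chi_2'}$. This identifies $\Irr(\chi_1)$ with $\Irr(\chi_2)$.
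\end{enumerate}
\end{thm}

Every Schubert cell meets the big cell. So every conjugacy class of $\cG$ meets $\Omega$, and all classes with $\delta=\Theta$ occur in the theorem.

\subsection{A finiteness lemma}
Let $Z^\pm_+$ be the augmentation ideal of $Z^\pm$, and let $\uu\subset\ff$ be the subalgebra generated by the $F_i$.

\begin{lem}\label{fin}
The algebra $U^+/(I_\bi+Z^+_+U^+)$ is finite dimensional. The natural map $U^-\to\ff$ induces an isomorphism $U^-/Z^-_+U^-\simeq\uu$.
\end{lem}

\begin{proof}
The higher Serre relations \cite[7.1.5]{lu} give $[F_i^{(\ell)},F_j]\in\uu$. A second bracket with $F_i^{(\ell)}$ gives $0$, as $\uu$ has no weight $-2\ell\alpha_i-\alpha_j$. So $[F_i^{(\ell)},\cdot]$ is a locally nilpotent derivation of $\uu$. By induction on the length of $\bi$, there is a finite dimensional subspace $\uu_\bi\subset\uu$ with $\ff_\bi\subset\uu_\bi\cdot\operatorname{Im}\Fr'$.

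An element $f\in\ff$ is orthogonal to $Z^+_+U^+$ if and only if $(1\otimes\Fr)r(f)=f\otimes1$, where $r$ is the twisted coproduct. This holds for $f\in\uu$. Conversely, suppose that it holds for $f\in\ff_\bi$. Write $f=\sum u_k\Fr'(\xi_k)$ with $u_k\in\uu_\bi$ nonzero and the $\xi_k$ homogeneous and independent. The part of $(1\otimes\Fr)r(f)$ of highest degree in the second factor is $\sum u_k\otimes\xi_k$, summed over the $\xi_k$ of highest degree. This degree must be $0$, so $f\in\uu_\bi$.

Thus the orthogonal of $Z^+_+U^+$ is $\uu$, and it meets $\ff_\bi$ in a finite dimensional space. This is the first claim. By symmetry, $Z^-_+U^-$ is the orthogonal of the image of $U^+$ in $U^{res,+}$. By (R1) that orthogonal is the kernel of $U^-\to\ff$.
\end{proof}

A connected graded braided Hopf algebra is free over any graded Hopf subalgebra. So $U^-$ has a homogeneous $Z^-$-basis $(b_j)$ which lifts a basis of $\uu$. Given $J$, let $\uu_J$ be the image of $U^-_J$ in $\uu$; it has dimension $\ell^{N_J}$. We choose the $b_j$ as products of lifts of a basis of $\uu$ over $\uu_J$ with lifts in $U_J^-$ of a basis of $\uu_J$, both bases containing $1$. In particular $U_\chi$ is a free right $P_{J,\chi}$-module, and $P_{J,\chi}$ is a free right $A_\chi$-module of rank $\ell^{N_J}$.

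\subsection{The Borel subalgebra}
Let $\cT_\bi$ be the quantum torus generated by the $K_\mu$ and $\tau_1^{\pm1},\dots,\tau_r^{\pm1}$, with
$$K_\mu\tau_k=\e^{(\mu,\alpha_{i_k})}\tau_kK_\mu,\qquad \tau_l\tau_k=\e^{(\alpha_{i_k},\alpha_{i_l})}\tau_k\tau_l\quad(k<l).$$
The iterated coproduct gives Feigin's homomorphism $\pi_\bi:A\to\cT_\bi$ (see \cite{be}). It sends $E_i$ to $(\e_i-\e_i^{-1})^{-1}\sum_{i_k=i}\tau_k$, and
\begin{equation}\label{feigin}
(1\otimes\pi_\bi)\cR=\cR_{i_1}(\tau_1)\cdots\cR_{i_r}(\tau_r),\qquad
\cR_i(\tau)=\sum_a(-1)^a\e_i^{-a(a-1)/2}F_i^{(a)}\tau^a .
\end{equation}
So the kernel of $\pi_\bi$ on $U^+$ is $I_\bi$. If $\tau_k^\ell$ is specialized to $a_k\in\CC^*$, then $Z^+$ acts by the character with
\begin{equation}\label{chart}
n_-=\exp(-a_1f_{i_1})\cdots\exp(-a_rf_{i_r}).
\end{equation}
If $\bi$ is a reduced word of $w$, the points $n_-\cB$ given by (\ref{chart}) fill a dense open subset of $\cB w\cB/\cB$. For such $\chi$, let $\cT_{\bi,\chi}$ be the quotient of $\cT_\bi$ by $\tau_k^\ell=a_k$ and $K_\mu^\ell=\chi(K_\mu^\ell)$. It is a twisted group algebra of a finite abelian group, hence semisimple.

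We call $\chi$ \emph{toric} if $x(\chi)\in\cB w\cB$ and, for every reduced word $\bi$ of $w$, the element $n_-$ has the form (\ref{chart}) and $A\to\cT_{\bi,\chi}$ is surjective.

\begin{prop}\label{borel}
The character $\chi$ is toric whenever $x(\chi)\cB$ lies in a certain dense open subset of $\cB w\cB/\cB$. Let $\chi$ be toric, and let $\bi$ be any reduced word of $w$. Then every nonzero smooth $A_\chi$-module contains a simple $\cT_{\bi,\chi}$-module. There are $c_w$ such simple modules, each of dimension $(\ell^{\,l(w)+n+2}/c_w)^{1/2}$.
\end{prop}

\begin{proof}
Put $d_k(\mu)=\langle s_{i_{k+1}}\cdots s_{i_r}\mu,\alpha_{i_k}^\vee\rangle$. Apply (\ref{feigin}) to the highest vector of a Weyl module of weight $\lambda$, and take the component of weight $s_{i_k}\cdots s_{i_r}\lambda$. We get an element of $\pi_\bi(U^+)$. For the lexicographic order read from the right, its leading exponent is $(0,\dots,0,d_k(\lambda),\dots,d_r(\lambda))$. The dominant weights span $X$, and $d_k$ takes the value $2$ on $X$. Hence the leading exponents of $\pi_\bi(U^+)$ cover $(\ZZ/\ell)^r$. Elements whose leading exponents differ modulo $\ell$ are independent over $\CC[\tau_1^\ell,\dots,\tau_r^\ell]$. This gives surjectivity for general $(a_k)$.

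Let $M\neq0$ be a smooth $A_\chi$-module, and $S_0$ the regular module of $\cT_{\bi,\chi}$. Then $M\otimes S_0^*$ is smooth, and $Z\cap A$ acts on it by the counit. By Lemma \ref{fin} it contains a weight vector killed by all the $E_i$. This is a nonzero map $\psi\otimes S_0\to M$, where $\psi$ is a one dimensional module with trivial central character. Tensoring by $\psi$ rescales the generators of $\cT_{\bi,\chi}$ by $\ell$-th roots of unity. So $\psi\otimes S_0\simeq S_0$, and $M$ contains a simple $\cT_{\bi,\chi}$-module.

It remains to count the central monomials $K_\mu\tau_1^{h_1}\cdots\tau_r^{h_r}$, as in \cite{dckp2}. Work modulo $\ell$, and put
$$\mu_j=\mu+\sum_{k>j}h_k\alpha_{i_k}-\sum_{k\le j}h_k\alpha_{i_k}.$$
The monomial commutes with $\tau_j$ if and only if $(\mu_{j-1}+\mu_j,\alpha_{i_j})=0$, that is, $\mu_j=s_{i_j}\mu_{j-1}$. It commutes with $U^0$ if and only if $\mu_r=\mu_0$. So central monomials correspond to the fixed points $\mu_0$ of $w$.
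\end{proof}

\section{The quantum coadjoint action}\label{qca}

We adapt the flows of \cite{dckp} and check that they preserve smoothness. Two characters are \emph{equivalent} if there is an isomorphism $U_\chi\simeq U_{\chi'}$ which matches smooth modules.

\begin{prop}\label{move}
Let $\chi,\chi'$ be polynomial. Suppose that $x(\chi')=g^{-1}x(\chi)g$ modulo the center, with $g\in\cH$ or $g\in G_i$. Then $\chi$ and $\chi'$ are equivalent. If $g\in G_i$ and $i\in J$, the isomorphism preserves the images of $P_J$ and of its ideal generated by the $E_j$, $j\notin J$.
\end{prop}

\begin{proof}
Conjugation by $\cH$ is realized by the automorphisms coming from the $Q$-grading. If $g=1$, the two characters differ by an automorphism
$$K_\mu\mapsto\zeta(\mu)K_\mu,\quad E_j\mapsto E_j,\quad F_j\mapsto\zeta(\alpha_j)F_j,\qquad\zeta\in\Hom(Y/2Q,\CC^*).$$
Here we use that $Y/2Q$ has no odd torsion, so that its characters have $\ell$-th roots.

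Let $g\in G_i$. Lifting $a\in U$ to the integral form and specializing, we get derivations
$$D^+a=E_i^{(\ell)}a-K_i^\ell aK_i^{-\ell}E_i^{(\ell)},\qquad D^-a=[F_i^{(\ell)},a]K_i^\ell .$$
Let $D^0$ act on elements of weight $\gamma$ by $\langle\gamma,\alpha_i^\vee\rangle/\ell$. We need three properties.

(a) Let $\mathbf X$ be the universal double braiding, with $\Fr$ applied to its first factor. It is a matrix with entries in $Z$, whose value at $\chi$ is $x(\chi)$. Before specialization, the double braiding has weight $0$ and commutes with $\Delta(E_i^{(\ell)})$ and $\Delta(F_i^{(\ell)})$. In these coproducts, all terms but the two extreme ones are integral and killed by $\Fr$. The remaining terms give
$$D^+\mathbf X=[\mathbf X,e_i],\qquad D^-\mathbf X=[\mathbf X,f_i],\qquad D^0\mathbf X=[\mathbf X,\alpha_i^\vee].$$
The entries of $\mathbf X$ and the $K_\mu^\ell$ generate $Z$, and $K_{-2\lambda}^\ell$ is an entry for each dominant $\lambda$.

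(b) Put $U_i=U_{\{i\}}$. The $Z$-module generated by $U_i$ and by the $U_iE_jU_i$ and $U_iF_jU_i$ ($j\neq i$) is finitely generated and stable under the three derivations. So are its powers, and they exhaust $U$.

(c) If $\bi$ begins and ends with $i$, the left ideal $UI_\bi$ is stable. Indeed, $\pi_\bi$ lifts to the integral forms and $\pi_\bi(E_i^\ell)$ is central in $\cT_\bi$. So $\pi_\bi$ intertwines $D^+$ with a derivation of $\cT_\bi$, and $D^+I_\bi\subset I_\bi$. For $a\in U^+$, the commutation relation of the Drinfeld double expresses $[F_i^{(\ell)},a]$ as a combination of terms $F_i^{(k)}K_\mu a'$ with $k<\ell$. Each $a'$ is obtained from $a$ by the transposes of left and right multiplications by divided powers of $F_i$. These preserve $I_\bi$, so $D^-I_\bi\subset UI_\bi$.

The elements $h\in G_i$ with $h^{-1}x(\chi)h\in\Omega$ form a Zariski open set. Join $1$ to $g$ inside it by a real analytic path $g(s)$. Lift the path $g(s)^{-1}x(\chi)g(s)$ to an analytic path of characters $\chi_s$ with $\chi_0=\chi$. Let $D(s)$ be the combination of $D^+,D^-,D^0$ corresponding to $g(s)^{-1}g'(s)$. By (a), $\frac{d}{ds}\chi_s=\chi_s\circ D(s)$.

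Let $\mathcal F$ be the principal ideal domain of analytic functions $[0,1]\to\CC$, viewed as a $Z$-algebra through $\chi_s$. Then $\frac d{ds}+D(s)$ is a derivation of $U\otimes_Z\mathcal F$. A finitely generated $\mathcal F$-module with a connection has a basis of horizontal sections. By (b), so do $U\otimes_Z\mathcal F$ and all its stable submodules. Evaluating horizontal sections gives an algebra isomorphism $U_{\chi_0}\simeq U_{\chi_1}$. By (c) it matches the images of the $UI_\bi$ for a cofinal family of words. If $i\in J$, the derivations also preserve $P_J$ and the stated ideal. Finally we pass from $\chi_1$ to $\chi'$ by the case $g=1$.
\end{proof}

We call such a passage from $\chi$ to $\chi'$ a \emph{move}, of index $i$ when $g\in G_i$.

\begin{prop}\label{reach}
Let $\chi$ be polynomial, let $x_1\in\cB w\cB$ be conjugate to $x(\chi)$, and let $J\subsetneq I$. Consider the characters $\chi'$ which are reached from $\chi$ by moves and for which $x(\chi')$ is $\cB$-conjugate to $x_1$. Their cosets $x(\chi')\cN_J$ contain a dense open subset of the $\cB$-conjugation orbit of $x_1\cN_J$. In particular $\chi'$ can be chosen toric.
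\end{prop}

\begin{proof}
Let $x\in\Omega$ and $h\in G_i$. We claim that $(hb)^{-1}x\,hb\in\Omega$ for some $b\in\cB\cap G_i$. This depends only on the component of $x$ in the Levi subgroup $\cH G_i$. There it holds because both Borel orbits on $\mathbb P^1$ meet the big cell.

Every element of $\cG$ lies in some $G_{i_1}\cdots G_{i_k}\cB$, and these sets are stable under left multiplication by $\cB$. By induction on $k$, moves therefore lead from $x(\chi)$ to some $\cB$-conjugate $x_2\in\Omega$ of $x_1$.

The group $\cB$ acts on the variety $\cB w\cB/\cN_J$ through a finite dimensional quotient. A suitable product of $\cH$ and of groups $\exp(\CC e_i)$ maps onto this quotient. On a nonempty open subset of the product, all the successive conjugates of $x_2$ lie in $\Omega$. This proves the density. The orbit maps onto $\cB w\cB/\cB$, so Proposition \ref{borel} gives the last claim.
\end{proof}

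\section{Singular vectors in induced modules}\label{sing}

In this section $\chi$ is toric, and $x(\chi)\in\cN\dot wt\cN$ is normal with base point $y$. We prove that singular vectors occur only in the Levi part of an induced module.

\begin{thm}\label{key}
Let $S,S'$ be irreducible smooth $A_\chi$-modules. Every $A$-linear map $\iota:S'\to U_\chi\otimes_{A_\chi}S$ has its image in $P_{J,\chi}\otimes_{A_\chi}S$.
\end{thm}

Write $\iota(s')=\sum_jb_j\otimes\psi_j(s')$, where $b_j$ has weight $-\gamma_j$. We must show that $y(\gamma_j)=0$ whenever $\psi_j\ne0$.

\subsection{A natural operator on coinvariants}
Let $N$ be the regular module of the quotient of $B$ by the central character $\chi\circ\sigma$. Let $V\in\cO$, and let $M$ be a smooth $U_\chi$-module. Choose a function $\rho:X\to\ZZ$ with $\rho(\mu+\alpha_i)=\rho(\mu)+(\alpha_i,\alpha_i)$. Let $\bx$ be the composite
$$N\otimes V\otimes M\xrightarrow{c_{V,N}^{-1}}V\otimes N\otimes M\longrightarrow N\otimes M\otimes V\xrightarrow{c_{M,V}}N\otimes V\otimes M .$$
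The middle map moves $v\in V_\mu$ to the right and multiplies it by $\e^{-\rho(\mu)}$. This factor implements $\sigma^2$ on $V$, so the middle map descends to $B$-coinvariants. The other two maps are $B$-linear. Thus $\bx$ acts on $(N\otimes V\otimes M)_B$, naturally in $M$.

Take $M=U_\chi\otimes_{A_\chi}S=B_\chi\otimes_{U^0}S$. By the choice of $N$, the coinvariants are identified with
$$V[S]=(N\otimes V\otimes S)^{U^0}.$$
The operator $\bx$ preserves $N\otimes V\otimes S$, which we write as $V\otimes E$ with $E=N\otimes S$. By Proposition \ref{borel} and (\ref{feigin}), for \emph{every} reduced word $\bi$ of $w$ we have
\begin{equation}\label{xform}
\bx=\cR_{i_1}(\tau_1)\cdots\cR_{i_r}(\tau_r)\;\mathbf k\;g .
\end{equation}
Here $g-1$ strictly raises the weights of $V$, and $\mathbf k$ acts on $V_\mu\otimes N\otimes S$ by $\e^{-\rho(\mu)}\otimes K_\mu\otimes K_{-\mu}$.

We use primes for the same objects attached to $S'$. The map $\iota$ extends to a morphism of induced modules. On coinvariants it gives
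\begin{equation}\label{comm}
\Phi=\sum_j\sigma^{-1}(b_j)|_{N\otimes V}\otimes\psi_j:V[S']\to V[S],\qquad \Phi\,\bx'=\bx\,\Phi .
\end{equation}

\subsection{Two lemmas}
Let $p$ lie in an open alcove. Let $\cI(p)$ be the set of $U^0$-linear operators on $V\otimes E$ of the form $1+\sum_{p(\beta)>0}g_\beta$, where $g_\beta$ shifts the weights of $V$ by $\beta$. The set of weights of $V$ is $W$-stable and bounded above. So only finitely many $\beta$ contribute on a given weight space, and $\cI(p)$ is a group.

\begin{lem}\label{birk}
If $p_0,\dots,p_k$ lie in open alcoves and in this order on a segment, then $\cI(p_0)\cI(p_1)\cdots\cI(p_k)=\cI(p_0)\cI(p_k)$.
\end{lem}

\begin{proof}
It suffices to show that $\cI(p_1)\subset\cI(p_0)\cI(p_2)$. The algebra $\cI(p_1)-1$ is the direct sum of two subalgebras, defined by $(p_2-p_0)(\beta)\le0$ and by $(p_2-p_0)(\beta)>0$. By recursion on $p_1(\beta)$, every $g\in\cI(p_1)$ factors as $g_1g_2$, with $g_1-1$ in the first and $g_2-1$ in the second. Then $g_1\in\cI(p_0)$ and $g_2\in\cI(p_2)$.
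\end{proof}

For the second lemma we need known results on $U_q^-(u)=U_q^-\cap T_uU_q^-$, where $u\in W$. Let $\ff(u)\subset\ff$ be the specialization of its intersection with Lusztig's integral form.
\begin{enumerate}
\item[(R4)] One has $\ff=\bigoplus_cF^{(c)}\ff(u)$, where the $F^{(c)}$ are the divided power PBW monomials for a reduced word of $u$; see \cite[Prop.~2.10]{ta} and \cite[Thm.~1.1, Rem.~1.2]{ki}. Up to factors $K_\mu$, the $T_u^{-1}(F^{(c)})$ are linearly independent elements of $U^{res,+}$.
\item[(R5)] The space $U_q^-(u)$ decreases when a reduced word of $u$ is extended on the right, and it is spanned by dual canonical basis elements \cite[Thm.~1.3]{ki}. For Lusztig's normalization of the bilinear form, $T_u^{-1}$ sends these to dual canonical basis elements \cite[Thm.~1.2]{lu2}.
\end{enumerate}

\begin{lem}\label{order}
Suppose that $l(u^k)=k\,l(u)$ for all $k$, and let $\gamma\in Q_+$ be fixed by $u$. Let $\mu\in X$ be sufficiently dominant, in terms of $u$ and $\gamma$. If $0\ne f\in\ff_{-\gamma}$ and $fT_u=\xi\,T_uf$ on $V_\mu$ for all $V\in\cO$, then $\xi$ is a root of unity.
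\end{lem}

\begin{proof}
The element $h=(T_u^{-1}(f)-\xi f)1_\mu$ of the modified quantum group kills every $V_\mu$. We first show that $h=0$. Write $h=\sum f'_ce_c1_\mu$, where $f_c'\in\ff$ and $(e_c)$ is a homogeneous basis of $U^{res,+}$. The heights which occur are bounded independently of $\mu$.

If $h\neq0$, choose $c_0$ with $f'_{c_0}\ne0$ such that the weight $\beta$ of $e_{c_0}$ has minimal height. Write $\mu=\lambda+\lambda'$ with both terms very dominant. The dual Weyl module with highest vector $v_{\lambda'+\beta}$ contains a vector $v'$ of weight $\lambda'$ such that $e_cv'=\delta_{c,c_0}v_{\lambda'+\beta}$ for all $c$ which occur. Tensor it with the Weyl module generated by $v_\lambda$. Then $h(v_\lambda\otimes v')\doteq f'_{c_0}(v_\lambda\otimes v_{\lambda'+\beta})\ne0$, a contradiction.

Thus $T_u^{-1}(f)1_\mu\in\ff1_\mu$. By (R4) and the triangular decomposition, $f\in\ff(u)$, and so $T_u^{-1}(f)=\xi f$ in $\ff$. Then $T_{u^k}^{-1}(f)=\xi^kf$, and (R4) gives $f\in\ff(u^k)$ for all $k$. By (R5), the finite dimensional spaces $U_q^-(u^k)_{-\gamma}$ stabilize, and $T_u^{-1}$ permutes a basis of their limit. So $T_u^{-1}$ has finite order on this limit, and hence on its specialization, which contains $f$.
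\end{proof}

\subsection{Proof of Theorem \ref{key}}
We may assume that $\iota\ne0$.

\emph{Step 1: choice of a point.} By (N1) and (N2), there are points of $\Min(w)\cap C$ arbitrarily close to $y$. Choose $p$ very close to such a point, with $p(\alpha_0),\dots,p(\alpha_n)$ linearly independent over $\mathbb Q$. Then:
\begin{itemize}
\item $p+k\nu\in w^kC$ for $0\le k\le m$;
\item the segment from $p$ to $w^mp=p+m\nu$ crosses walls one at a time;
\item among the $\gamma_j$ with $\psi_j\ne0$, the weight $\gamma$ which maximizes $p$ also maximizes $y$.
\end{itemize}
It suffices to prove that $y(\gamma)=0$.

\emph{Step 2: Bruhat decomposition of $\bx^m$.} Conjugate (R3) by the operator acting on $V_\mu\otimes E$ as $\tau^{-\lfloor\langle\mu,\alpha_i^\vee\rangle/2\rfloor}$. This gives
$$\cR_i(\tau)=g\;T_i\,\kappa\,\tau^{\alpha_i^\vee}\,g',$$
where $\tau^{\alpha_i^\vee}$ acts on $V_\mu\otimes E$ by $\tau^{\langle\mu,\alpha_i^\vee\rangle}$, and $g,g'\in\cI(p')$ for all $p'\in C$. Substitute this in (\ref{xform}), and move the factors $T_i\kappa\tau^{\alpha_i^\vee}$ and $\mathbf k$ to the right. We obtain
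\begin{equation}\label{gallery}
\bx=g_0g_1\cdots g_r\,\bm_\bi,\qquad g_k\in\cI(p')\ \text{ for all }p'\in s_{i_1}\cdots s_{i_k}C .
\end{equation}
On $V_\mu\otimes E$ the operator $\bm_\bi$ equals $T_w\otimes z_\bi(\mu)$. With the notation of Proposition \ref{borel},
$$z_\bi(\mu)\doteq K_\mu\otimes\tau_1^{d_1(\mu)}\cdots\tau_r^{d_r(\mu)}K_{-\mu}.$$
This operator does not depend on $V$, and it is multiplicative in $\mu$ up to roots of unity. The same rank one factorization in $\cG$, applied to (\ref{chart}), gives
\begin{equation}\label{class}
t(\mu)\doteq\chi(K_\mu^\ell)^{-2}\prod_ka_k^{d_k(\mu)}\doteq z_\bi(\ell\mu).
\end{equation}

For $0\le k<m$, the walls crossed between $p+k\nu$ and $p+(k+1)\nu$ define a reduced word $\bi(k)$ of $w$. Put $p_k=w^{-k}(p+k\nu)\in C$. By (\ref{gallery}) and Lemma \ref{birk},
$$\bx\in\cI(p_k)\,\bm_{\bi(k)}\,\cI(p_{k+1}).$$
So for a highest vector $v_\lambda$ and $a\in E$, the component of weight $w\lambda$ of $\bx(v_\lambda\otimes a)$ is $T_wv_\lambda\otimes z_{\bi(k)}(\lambda)a$. Hence $z_{\bi(k)}(\lambda)$ is independent of $k$ for $\lambda$ dominant. By multiplicativity, $z_{\bi(k)}(\mu)\doteq z_{\bi(0)}(\mu)$ for all $\mu\in X$.

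Now expand the successive factors of $\bx^m$ by (\ref{gallery}), using the words $\bi(0),\dots,\bi(m-1)$. Lemma \ref{birk}, applied to the whole segment, gives
\begin{equation}\label{bruhat}
\bx^m\in\cI(p)\,\cI(w^mp)\,\bm=\cI(p)\,\bm\,\cI(p),\qquad\bm=\bm_{\bi(0)}\cdots\bm_{\bi(m-1)} .
\end{equation}
All the factors are $U^0$-linear, so they preserve $V[S]$.

\emph{Step 3: leading terms.} Write $\bx^m=g\,\bm\,h$ and $\bx'^m=g'\bm'h'$ as in (\ref{bruhat}). By (\ref{comm}),
\begin{equation}\label{lead}
g^{-1}\Phi g'=\bm\,(h\,\Phi\,h'^{-1})\,\bm'^{-1}.
\end{equation}
Let $\Phi_\gamma$ be the component of $\Phi$ which lowers the weights of $V$ by $\gamma$. On $V\otimes N\otimes S'$ it is
$$\Phi_\gamma=\sum_{\gamma_j=\gamma}\bar b_jK_\gamma\otimes K_\gamma\otimes\psi_j ,$$
where $\bar b_j\in\ff$ is the image of $\sigma^{-1}(b_j)K_{-\gamma}$. By Lemma \ref{fin} the $\bar b_j$ are linearly independent. Every character of $U^0$ compatible with $\chi\circ\sigma$ occurs in $N$. So $\Phi_\gamma$ is nonzero on $V[S']$ when $V$ is a Weyl module with large highest weight.

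Both $g^{-1}\Phi g'$ and $h\Phi h'^{-1}$ are equal to $\Phi_\gamma$ plus components which lower weights by elements $\beta$ with $p(\beta)<p(\gamma)$. Conjugation by $\bm,\bm'$ replaces $\beta$ by $w^m\beta$. Therefore (\ref{lead}) gives $p(w^{\pm m}\gamma)\le p(\gamma)$. As $w^{\pm m}\gamma=\gamma\mp m\nu(\gamma)\delta$, it follows that $\nu(\gamma)=0$. Taking the $\gamma$-component of (\ref{lead}), we get for every $V$
$$\Phi_\gamma\,\bm'=\bm\,\Phi_\gamma .$$

\emph{Step 4: the eigenvalue.} Choose a multiple $e$ of $m$ such that $1+w+\dots+w^{e-1}$ vanishes on $X/\ell X$, and put $u=w^e$. By Step 2 and (\ref{class}), both $\bm^{e/m}$ and $\bm'^{e/m}$ act in weight $\mu$ as $T_u$ times a scalar. Up to a root of unity independent of $V$, this scalar is
$$\xi(\mu)=t\big(\ell^{-1}(\mu+w\mu+\dots+w^{e-1}\mu)\big).$$
Hence $\Phi_\gamma T_u\doteq\xi(\gamma)^{-1}T_u\Phi_\gamma$ on the part of $V[S']$ lying in $V_\mu\otimes E'$.

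Fix a very dominant $\mu$, and take a matrix coefficient in the $E$-factors which is nonzero on some $K_\gamma\otimes\psi_j$. We obtain a nonzero combination $f$ of the $\bar b_j$ such that $fT_u\doteq\xi(\gamma)^{-1}T_uf$ on every $V_\mu$. By Lemma \ref{order}, $\xi(\gamma)$ is a root of unity. By (N2), $\val\xi(\gamma)=e\,y(\gamma)/\ell$. So $y(\gamma)=0$. \qed

\section{The classification}\label{cl}

\subsection{Proof of Theorem \ref{main}}
Suppose that a nonzero vector of a $U_\chi$-module is killed by $I_\bi$. Then $\chi$ vanishes on $Z^+\cap I_\bi$, so the homogeneous components of $n_-$ lie in $\Fr(\ff_\bi)$. The $f_i$ act nilpotently on $\g[z^{\pm1}]$. So only finitely many of these components act nontrivially, and $n_-$ is polynomial.

Conversely, let $\chi$ be polynomial. By Propositions \ref{normal} and \ref{reach}, we may replace $\chi$ by an equivalent character which is toric and has $x(\chi)$ normal. Write $P=P_{J,\chi}$ and $\Ind=U_\chi\otimes_P-$. By Proposition \ref{borel}, every nonzero smooth $P$-module contains a nonzero quotient of some $P\otimes_{A_\chi}S$, where $S$ is one of the $c_w$ irreducible smooth $A_\chi$-modules. These induced modules have dimension $\ell^{N_J}\dim S$, hence length at most $\ell^{N_J}$. So irreducible smooth $P$-modules exist, they are finite dimensional, and there are at most $\ell^{N_J}c_w$ of them.

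Each such module $L$ also embeds in some $P\otimes_{A_\chi}S$. Indeed $\uu_J$ is a finite dimensional graded braided Hopf algebra. So its top component is a line, and multiplication into this line is a perfect pairing. Commuting with $A$ does not raise the degree in $U_J^-$. So the coefficient of the top basis vector is an $A$-linear map $P\otimes_{A_\chi}S\to S^\theta$, where the automorphism $\theta$ of $A_\chi$ rescales the $K_\mu$ by $\ell$-th roots of unity. The resulting map
$$P\otimes_{A_\chi}S\to\Hom_{A_\chi}(P,S^\theta)$$
is injective because the pairing is perfect, and bijective by dimension. As $L$ has an $A$-quotient of the form $S^\theta$, it embeds in this module.

Hence $\Ind L\subset U_\chi\otimes_{A_\chi}S$, and by freeness $\Ind L$ meets $P\otimes_{A_\chi}S$ in $1\otimes L$. By Theorem \ref{key}, every irreducible $A$-submodule of $\Ind L$ lies in $1\otimes L$. Every nonzero $U$-submodule of $\Ind L$ contains such an $A$-submodule, so $\Ind L$ is irreducible. Moreover $L$ is recovered as the $P$-submodule generated by the $A$-socle. Finally, any irreducible smooth $U_\chi$-module contains some $L$, and so it is isomorphic to $\Ind L$. This proves that $\Irr(\chi)\neq\emptyset$, and it proves (1) and (2).

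For (3), apply Proposition \ref{reach} to $\chi_1$ and $\chi_2$, with the same normal element $x_1$ (modulo the center). The two dense open subsets meet, so we can choose toric characters with $x(\chi_1')\cN_J=x(\chi_2')\cN_J$. After a move with $g=1$, they agree on $Z\cap P_J$. Then $P_{J,\chi_1'}=P_{J,\chi_2'}$. \qed

\subsection{Generic equations with given slopes}

\begin{thm}\label{generic}
Let $x(\chi)$ be conjugate to an element of $\cN\dot wt\cN$, where $\Min(w)$ meets $C$. Suppose that $t(\beta^\natural)$ is not a root of unity for any real root $\beta$ with $\nu(\beta)=0$. Then $|\Irr(\chi)|=c_w$. After an equivalence, these representations are induced from modules of dimension $(\ell^{\,l(w)+n+2}/c_w)^{1/2}$ over the Borel subalgebra.
\end{thm}

\begin{proof}
Choose $\val$ nonzero on the countably many numbers $t(\beta^\natural)$. The proof of Proposition \ref{normal} replaces $(w,t)$ by a $W$-conjugate, up to signs. This changes neither $c_w$ nor $l(w)=l(w^m)/m$. By (N2) and (N3) we have $J=\emptyset$. Now apply Theorem \ref{main} and Proposition \ref{borel}.
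\end{proof}

Each $\beta^\natural$ is nonzero, since it does not vanish on $\Min(w)\cap C$. So for given $w$ and $\Theta$, the hypothesis excludes only countably many hypersurfaces of values of $t$.

For example, let $\g=\mathfrak{sl}_2$ and $w=(s_0s_1)^k$ with $k\ge1$. This corresponds to a bundle $\mathcal L\oplus\mathcal L^{-1}$ with $\deg\mathcal L=k$. The hypothesis is empty, so there are always exactly $\ell\gcd(k,\ell)^2$ irreducible smooth representations.

\subsection{Semistable bundles and graded dimensions}
Suppose that $x(\chi)$ is normal with $w=1$. Then $n_-=1$, and by Lemma \ref{fin} the algebra $U^+$ acts on each $L$ through a finite dimensional graded quotient. So the $E_j$ with $j\notin J$ generate an ideal of $P_J$ which acts nilpotently on $L$, hence by zero. Thus \emph{$\Irr(\chi)$ is in bijection with the irreducible representations of the finite type algebra $U_{J,\chi}$.}

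Give $\alpha_i$ degree $0$ if $i\in J$, and degree $1$ otherwise. This filters $\Ind L$. The character of $Z^-$ is that of $U^-$ dilated by $\ell$. So the associated graded space of $\Ind L$ has graded dimension
\begin{equation}\label{char}
\dim L\cdot\prod_{\beta>0,\ \deg\beta>0}\Big(\frac{1-s^{\ell\deg\beta}}{1-s^{\deg\beta}}\Big)^{\operatorname{mult}\beta}.
\end{equation}

We end with the modules proposed in the last section of \cite{dhr}, whose top component is a representation of $U_\e(\g)$. Put $I_0=\{1,\dots,n\}$.

\begin{thm}\label{graded}
Let $n_-$ be constant, so that $x(\chi)$ has a constant term $x_0\in\cH G$. Suppose that no root of $\g$ takes a value in $\Theta^\ZZ$ on the semisimple part of $x_0$. Then $\Irr(\chi)$ consists of the $\ell^{n+2}$ modules induced from the irreducible $U_{I_0,\chi}$-modules. Each has graded dimension
$$\ell^{(\dim\g-n)/2}\prod_{k\ge1}\Big(\frac{1-s^{\ell k}}{1-s^k}\Big)^{\dim\g}.$$
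\end{thm}

\begin{proof}
We use the following result in finite type \cite{dck,dckp}. If the central character of $U_J$ corresponds to a regular semisimple element, then $U_{J,\chi}$ has $\ell^{n+2}$ irreducible modules, all of dimension $\ell^{N_J}$. When $n_-=1$, they are its baby Verma modules.

Let $(H_J)$ be the statement that parabolic induction from $U_{J,\chi}$ is a bijection onto $\Irr(\chi)$. By Proposition \ref{move}, it is preserved by moves with index in $J$. We must prove $(H_{I_0})$.

As in Proposition \ref{reach}, moves with indices in $I_0$ bring $x(\chi)$ into $t\cN$, where $t(\beta)\ne1$ for all real roots $\beta$. For such characters all the statements $(H_J)$, $J\subsetneq I$, are equivalent. Indeed each says that the baby Verma modules of $U_\chi$ are irreducible, distinct, and exhaust $\Irr(\chi)$. As $t(\alpha_i)\neq1$, a move of index $i$ replaces $t\cN$ by $s_i(t)\cN$, and it preserves $(H_{\{i\}})$. After finitely many such moves, $y=\val\circ t$ lies in $\overline C$. Then $x(\chi)$ is normal with $w=1$, and $(H_J)$ holds for the subset $J$ attached to $y$. The formula is (\ref{char}) for $J=I_0$.
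\end{proof}

\section{Conclusion}\label{conc}

For a central charge which is not a root of unity, the correspondence of \cite{dhr} now extends to representations:
\begin{equation*}
\begin{split}
&\text{a class of formal $\Theta$-difference equations}\\
\longrightarrow\ &\text{a normal form, with its parahoric subalgebra }P_{J,\chi'}\\
\longrightarrow\ &\text{the finitely many irreducible smooth $P_{J,\chi'}$-modules}\\
\longleftrightarrow\ &\text{the irreducible smooth representations of }U_\chi .
\end{split}
\end{equation*}

Three questions are not treated here. When $J\ne\emptyset$, the exact number and dimensions of the inducing modules remain a finite dimensional problem, which for $w=1$ is the usual one for quantum groups of finite type. We have not computed extensions between irreducible smooth modules. Finally, a character of the analytic loop group for which $n_-$ is not polynomial has no smooth module, and would require a larger category.

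\end{document}
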